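\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bd}{\bar d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Vl}{V_{\rm low}}
\newcommand{\Vo}{V_{\rm out}}

\begin{document}
\title{Sharp Ore-type theorems for $H$-tilings in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph with $h$ vertices, chromatic number $k$ and smallest color-class of size $\sigma$. Gao, Guo, Wang, and Zhang proved that a large $n$-vertex graph with $d(x)+d(y)\ge 2(1-1/\chi_{\rm cr}(H))n$ for all nonadjacent $x,y$ has an $H$-tiling that misses a bounded number of vertices. We show that $h(h-k+1)/\sigma$ is always such a bound, and we determine the best possible bound in terms of $h$, $k$ and $\sigma$ exactly whenever $h\ge 3k$. The best possible bound in terms of $h$ alone is $(h-1)^2$. The main step is an exact form of Koml\'os's tiling theorem: for every complete multipartite graph $H$, every $\mu_0>0$ and all large $n$, we find the least degree sum that forces $m$ disjoint copies of $H$, for every $m$ with $\mu_0 n\le m\le n/h-h/\sigma$.
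\end{abstract}

\section{Introduction}

\subsection{Tilings under minimum degree conditions}

Let $H$ be a graph with at least one edge. A family of vertex-disjoint copies of $H$ in a graph $G$ is an \emph{$H$-tiling}, and it is an \emph{$H$-factor} if it misses no vertex of $G$. Hajnal and Szemer\'edi~\cite{HS} found the minimum degree that forces a $K_k$-factor. After work of Alon and Yuster~\cite{AY} and of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS}, the threshold for every $H$ was determined up to an additive constant by K\"uhn and Osthus~\cite{KO}.

Throughout the paper, $h=|V(H)|$, $k=\chi(H)$, and $\sigma$ is the least size of a color-class in a proper $k$-coloring of $H$. We put
\[
\omega=\frac{h-\sigma}{k-1}\qquad\text{and}\qquad \chi_{\rm cr}(H)=\frac h\omega .
\]
The latter is the \emph{critical chromatic number} of $H$. Koml\'os~\cite{Kom} determined asymptotically the minimum degree that forces an $H$-tiling covering a given proportion of the vertices. In particular, $\delta(G)\ge(1-1/\chi_{\rm cr}(H))n$ forces an $H$-tiling that misses $o(n)$ of the $n$ vertices of $G$. He conjectured that $o(n)$ can be replaced by a constant, and Shokoufandeh and Zhao proved this.

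\begin{thm}[Shokoufandeh and Zhao~\cite{SZ}]\label{thm:SZ}
If $k\ge3$ and $n$ is large, then every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/\chi_{\rm cr}(H))n$ has an $H$-tiling that misses at most $\frac{5(k-2)(h-\sigma)^2}{\sigma(k-1)}$ vertices.
\end{thm}

Stability versions of these theorems are due to Hladk\'y, Hu, and Piguet~\cite{HHP} and, in fractional form, to Antoniuk, Kam\v cev, Reiher, and Tukara~\cite{AKRT}. For stars more is known: Ota~\cite{Ota} showed that $\delta(G)\ge m+t-1$ forces $m$ disjoint copies of $K_{1,t}$ when $n\ge(t+1)m+O(t^2)$, and that a quadratic term is needed. See also Chiba~\cite{Chiba}.

\subsection{Ore-type conditions and the number of uncovered vertices}

An \emph{Ore-type} condition bounds from below the degree sums of nonadjacent vertices. For cliques, the best such condition is known.

\begin{thm}[Kierstead and Kostochka~\cite{KK}]\label{thm:KK}
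Let $k\mid n$. An $n$-vertex graph with $d(x)+d(y)\ge2(1-1/k)n-1$ for all nonadjacent $x,y$ has a $K_k$-factor.
\end{thm}

For general $H$, K\"uhn, Osthus, and Treglown~\cite{KOT} proved that the condition
\begin{equation}\label{eq:ore}
d(x)+d(y)\ge 2\left(1-\frac1{\chi_{\rm cr}(H)}\right)n\qquad\text{for all nonadjacent }x,y\in V(G)
\end{equation}
forces an $H$-tiling that misses $o(n)$ vertices. They conjectured the following recent result.

\begin{thm}[Gao, Guo, Wang, and Zhang~\cite{GGWZ}]\label{thm:GGWZ}
For every $H$ there is an integer $C$ such that, for all large $n$, every $n$-vertex graph satisfying~\eqref{eq:ore} has an $H$-tiling that misses at most $C$ vertices.
\end{thm}

Let $C(H)$ be the least such integer. No value is given in the statement in~\cite{GGWZ}, and the bound obtained in the general subcase of its proof exceeds $5h^2/\sigma$. Our aim is to find the optimal bound.

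For an integer $w\ge1$, let $b_w=(k-1)(w-1)+\sigma-1$. Let $J_w$ be the largest number that is at most $\omega b_w/\sigma$ and has the form $D-\omega\nu$, where $D,\nu$ are integers and $D,w$ are not both even. Define the integer
\begin{equation}\label{eq:S}
S_w=b_w+(k-1)J_w,\qquad\text{so that}\qquad \frac{hb_w}{\sigma}-2(k-1)<S_w\le\frac{hb_w}{\sigma}.
\end{equation}
If $\omega$ is an integer, then $b_\omega=h-k$, and $J_\omega$ is $\omega(h-k)/\sigma$ rounded down to an integer (to an odd integer if $\omega$ is even).

\begin{thm}\label{thm:main}
Let $H$ be any graph with at least one edge.
\begin{enumerate}[{\rm(i)}]
\item We have $C(H)\le h(h-k+1)/\sigma$ and $C(H)\le (h-1)^2$. Stars attain the second bound.
\item If $\omega\ge3$, and in particular if $h\ge3k$, then
\[
C(H)\le\begin{cases}
S_{\lfloor\omega\rfloor}&\text{if }k\ge3,\\
\max\{S_\omega,\ \lfloor h/\sigma\rfloor(h-1)\}&\text{if }k=2\text{ and }\sigma\ge2,\\
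(h-1)^2&\text{if }k=2\text{ and }\sigma=1.
\end{cases}
\]
Equality holds if $H$ is the complete $k$-partite graph with one class of size $\sigma$ and the other classes as equal as possible.
\end{enumerate}
\end{thm}

For example, $C(K_{t,t})=4t-2$ and $C(K_{t,t,t})=9t-9$ for all $t\ge3$. The host graphs that show equality have minimum degree at least $(1-1/\chi_{\rm cr}(H))n$. Thus part (ii) also gives the optimal constant in Theorem~\ref{thm:SZ}. Part (i) improves that theorem for every $H$, since the bound there exceeds $h^2/\sigma$.

\subsection{Notation}

A pair of nonadjacent vertices always consists of two distinct vertices. We write $d(v,X)$ for the number of neighbors of $v$ in $X$, $e(X)$ for the number of edges inside $X$, and $N(T)$ for the common neighborhood of $T$. In an $n$-vertex graph, let $\bd(v)=n-d(v)$. So~\eqref{eq:ore} says that $\bd(x)+\bd(y)\le2\omega n/h$. A vertex set $X$ of an $n$-vertex graph is \emph{$(\theta,\gamma)$-sparse} if $|X|\ge(\theta-\gamma)n$ and $e(X)\le\gamma n^2$. We let $[i,j]=\{i,\dots,j\}$, and constants in hierarchies are chosen from right to left.

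The \emph{color-vector} of a complete multipartite graph lists its class sizes divided by its order. A \emph{bottle-graph} is a complete $k$-partite graph with class sizes $\omega,\dots,\omega,\sigma$, where $\sigma\le\omega$.

\subsection{Main theorem and structure of the paper}

Adding all edges between the classes of a $k$-coloring with a class of size $\sigma$ does not change $h$, $k$ or $\sigma$. From now on we therefore assume that
\[
H=K_{a_1,\dots,a_k},\qquad a_1\ge\dots\ge a_k=\sigma .
\]
Put $q=\lfloor\omega/\sigma\rfloor$, $g=\max\{a_1-\sigma,1\}$, $\kappa=\lfloor\omega(\omega+\sigma-1)/\sigma\rfloor$ and
\[
W(H)=\begin{cases}q(h-1)&\text{if }k=2,\\ (k+q-2)(g-1)+h-1&\text{if }k\ge3.\end{cases}
\]
Let $r_0=(k-1)\kappa$ if $H$ is a bottle-graph with $k\ge3$, and let $r_0=W(H)$ otherwise. We will see in Lemma~\ref{lem:num} that $r_0<h^2/\sigma$. Theorem~\ref{thm:main} rests on the following exact form of Koml\'os's theorem.

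\begin{thm}\label{thm:exact}
Let $H=K_{a_1,\dots,a_k}$, $w=a_{k-1}$ and $\mu_0>0$. Let $n$ be sufficiently large, and let $m$ be an integer with $\mu_0n\le m\le(n-r_0)/h$. Put
\[
f=\left\lfloor\frac{n-\sigma m}{k-1}\right\rfloor,\qquad
\pi=\begin{cases}1&\text{if $f$ and $w$ are both even},\\0&\text{otherwise}.\end{cases}
\]
If $G$ is an $n$-vertex graph with
\begin{equation}\label{eq:exact}
d(x)+d(y)\ge2(n-f+w)-3-\pi\qquad\text{for all nonadjacent }x,y\in V(G),
\end{equation}
then $G$ contains $m$ vertex-disjoint copies of $H$. For all such $n$ and $m$, this becomes false if the right-hand side of~\eqref{eq:exact} is decreased by one.
\end{thm}

The same examples show that the exact minimum degree threshold is $n-f+w-1-\pi$.

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:outline} divides the proof of Theorem~\ref{thm:exact} into cases, the two main ones being treated in Sections~\ref{sec:general} and~\ref{sec:extremal}. Section~\ref{sec:leftover} gives the constructions and deduces Theorem~\ref{thm:main}. We do not use Theorem~\ref{thm:SZ} or Theorem~\ref{thm:GGWZ}.

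\section{Tools and fractional tilings}\label{sec:tools}

\subsection{Regularity Lemma and embedding lemmas}

A pair $(A,B)$ of disjoint vertex sets is \emph{$\eps$-regular} if its edge density differs by less than $\eps$ from that of $(X,Y)$ whenever $X\subseteq A$, $Y\subseteq B$, $|X|>\eps|A|$ and $|Y|>\eps|B|$. We use the degree form of the Regularity Lemma, started from a given bipartition.

\begin{lemma}[{\bf Regularity Lemma}, Szemer\'edi~\cite{Sz}; see~\cite{KS}]\label{lem:reg}
For every $\eps>0$ there is $M$ such that the following holds. Let $G$ be a graph on $n\ge M$ vertices, $\Vl\subseteq V(G)$ and $0<d<1$. Then there are a partition $V_0,V_1,\dots,V_\ell$ of $V(G)$ and a spanning subgraph $G'$ of $G$ such that
\begin{itemize}
\item $1/\eps\le\ell\le M$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_\ell|=L$;
\item each cluster $V_i$, $i\ge1$, is independent in $G'$, and lies in $\Vl$ or is disjoint from it;
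\item $d_{G'}(v)>d_G(v)-(d+\eps)n$ for all $v$;
\item every pair of clusters is $\eps$-regular in $G'$, with density $0$ or more than $d$.
\end{itemize}
\end{lemma}

As in~\cite{KOT,GGWZ}, we use the fact that an Ore-type condition makes the vertices of low degree a clique. In our applications $\Vl$ is this clique. Let $G^*$ be obtained from $G'-V_0$ by restoring all edges inside $\Vl\setminus V_0$. The \emph{reduced graph} $R$ has vertex set $[1,\ell]$, and $ij$ is an edge if $G^*$ has an edge between $V_i$ and $V_j$. We allow $i=j$. So $R$ has a loop at $i$ exactly when $V_i\subseteq\Vl$, and then $i\in N(i)$. The looped vertices are pairwise adjacent. With $d_R(i)=|N(i)|$, we have
\begin{equation}\label{eq:inherit}
d_R(i)/\ell\ge d_G(v)/n-d-2\eps\qquad\text{for all }v\in V_i .
\end{equation}

The next lemma is the Key Lemma of~\cite{KS} with target sets.

\begin{lemma}\label{lem:embed}
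Let $\eps\ll d,1/\Delta$. Let $F$ be a graph of maximum degree at most $\Delta$ with a homomorphism $\phi$ to $R$. For $x\in V(F)$, let $Y_x\subseteq V_{\phi(x)}$ have size at least $dL/4$. If $L$ is large, then there are at least $(\eps L)^{|V(F)|}$ embeddings of $F$ into $G^*$ that map each $x$ into $Y_x$.
\end{lemma}

\begin{proof}
Embed the vertices one by one. Choose each image in its current target set so that it is adjacent to at least a $d/2$ proportion of the current target set of each unembedded neighbor, and shrink these sets accordingly. Target sets keep size at least $(d/2)^\Delta dL/4$. Regularity excludes at most $\Delta\eps L$ choices, loops exclude none, and at most $|V(F)|$ vertices are already used. So at least $\eps L$ choices remain.
\end{proof}

\begin{lemma}[Erd\H os~\cite{Erd}]\label{lem:erdos}
Fix $c>0$ and positive integers $j,h$. If $n$ is large, then every family of at least $cn^j$ ordered $j$-tuples from an $n$-set contains a product $Y_1\times\dots\times Y_j$ of disjoint sets of size $h$.
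\end{lemma}

\subsection{Fractional tilings}

In this subsection, $R$ is any graph on $\ell$ vertices, possibly with loops. A \emph{$j$-clique} of $R$ is a sequence of $j$ pairwise adjacent vertices; thus only looped vertices can be repeated. We call $R$ \emph{$D$-dense} if $\bd(v)\le D$ for every vertex $v$ without a loop.

\begin{prop}\label{prop:greedy}
Let $R$ be $D$-dense and $Y\subseteq V(R)$.
\begin{enumerate}[{\rm(i)}]
\item If $|Y|>jD$, then every $j$-clique in $Y$ extends to a $(j+1)$-clique in $Y$.
\item If $j\ge1$, $y>0$, $|Y|\ge(j-1)D+y$ and $Y$ contains no $(j+1)$-clique, then $Y$ contains $j$ disjoint independent sets of size at least $y$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), repeat a looped vertex of the clique if there is one, and take a common neighbor otherwise. In (ii), $Y$ has no loop, and by (i) it contains a $j$-clique $(v_1,\dots,v_j)$. Let $Y_i$ be the common neighborhood in $Y$ of the vertices of this clique other than $v_i$. Then $|Y_i|\ge y$. An edge inside $Y_i$, or a vertex in two of these sets, would give a $(j+1)$-clique.
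\end{proof}

Fix a vector $\ba=(\alpha_1,\dots,\alpha_k)$ with $\alpha_1\ge\dots\ge\alpha_k>0$ and sum $1$. Let
\[
\theta=\theta(\ba)=\frac{1-\alpha_k}{k-1},\qquad
\tau=\tau(\ba)=\begin{cases}1&\text{if }\alpha_1=\alpha_{k-1},\\k-1&\text{otherwise.}\end{cases}
\]
We need a stability statement in the spirit of~\cite{HHP,AKRT} that allows loops and yields $\tau$ independent sets. The combination of Farkas' lemma with a greedy choice goes back to Keevash and Mycroft~\cite{KM}.

\begin{lemma}\label{lem:frac}
For every $\gamma>0$ there is $\eta>0$ such that the following holds. Let $R$ be $(\theta+\eta)\ell$-dense, where $\ell\ge1/\eta$, and suppose that $R$ does not have $\tau$ disjoint independent sets of size at least $(\theta-\gamma)\ell$. Let $\ba'$ be a positive vector with sum $1$ and $\|\ba'-\ba\|_\infty\le\eta$. Then there are weights $x_Q\ge0$ on the $k$-cliques $Q=(v_1,\dots,v_k)$ such that $\sum_Q x_Q\sum_{i:\,v_i=v}\alpha_i'=1$ for every $v\in V(R)$.
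\end{lemma}

\begin{proof}
We may assume $\gamma<\theta$. Take a sequence of counterexamples with $\eta\to0$. By Farkas' lemma, each has a function $y:V(R)\to\mathbb R$ whose mean $\bar y$ satisfies
\begin{equation}\label{eq:farkas}
\bar y<\sum_{i=1}^k\alpha_i'y(v_i)\qquad\text{for every $k$-clique }(v_1,\dots,v_k).
\end{equation}
Label the vertices $1,\dots,\ell$ so that $y$ is nondecreasing. Let $D=\lfloor(\theta+\eta)\ell\rfloor$ and $z_i=y((i-1)D+1)$ for $i\in[1,k]$. Proposition~\ref{prop:greedy}(i) gives a $k$-clique with $v_i\le(i-1)D+1$ for all $i$. Hence
\begin{equation}\label{eq:mean}
\frac D\ell\sum_{i<k}z_i+\Bigl(1-\frac{(k-1)D}{\ell}\Bigr)z_k\le\bar y<\sum_{i=1}^k\alpha_i'z_i .
\end{equation}
In particular $z_1<z_k$. Since~\eqref{eq:farkas} is invariant under increasing affine maps, we may assume $z_1=0$ and $z_k=1$. Pass to a subsequence in which $z_i\to\zeta_i$ for each $i$. Then~\eqref{eq:mean} gives
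\[
0\ge\sum_{i<k}(\theta-\alpha_i)\zeta_i=\frac1{k-1}\sum_{i<i'<k}(\alpha_i-\alpha_{i'})(\zeta_{i'}-\zeta_i).
\]
All terms on the right are nonnegative, so all vanish. Thus the three expressions in~\eqref{eq:mean} have the same limit $\Theta=\sum_i\alpha_i\zeta_i$, and $(\alpha_1-\alpha_{k-1})\zeta_{k-1}=0$. So the largest $j$ with $\zeta_j=0$ satisfies $\tau\le j\le k-1$.

Let $u=jD-\lfloor\gamma\ell/2\rfloor$. The vertices in $[u,jD]$ show that the first inequality in~\eqref{eq:mean} holds with at least $\gamma(y(u)-z_j)/2$ to spare. Hence $y(u)\to0$. By Proposition~\ref{prop:greedy}(ii) and $j\ge\tau$, the set $[1,u]$ contains a $(j+1)$-clique. Extend it to a $k$-clique with $v_i\le(i-1)D+1$ for $i\ge j+2$. For this clique, the right-hand side of~\eqref{eq:farkas} is at most $\Theta-\alpha_{j+1}\zeta_{j+1}+o(1)$. This contradicts $\bar y\to\Theta$.
\end{proof}

\begin{lemma}\label{lem:almost}
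For every $\gamma>0$ there is $\eta>0$ such that the following holds. Let $F$ be a complete $k$-partite graph whose color-vector $\ba'$ satisfies $\|\ba'-\ba\|_\infty\le\eta$, let $\xi>0$, and let $n$ be large. Let $G$ be an $n$-vertex graph in which the vertices with $\bd(v)>(\theta+\eta)n$ form a clique, and which does not have $\tau$ disjoint $(\theta,\gamma)$-sparse sets. Then $G$ has an $F$-tiling that misses at most $\xi n$ vertices.
\end{lemma}

\begin{proof}
Choose $\eta$ so that Lemma~\ref{lem:frac} holds with $\gamma/2$ and $2\eta$. Apply Lemma~\ref{lem:reg} with $\eps\ll d\ll\eta,\gamma,\xi,1/|V(F)|$ and with the given clique as $\Vl$. By~\eqref{eq:inherit}, $R$ is $(\theta+2\eta)\ell$-dense. The clusters of an independent set of size at least $(\theta-\gamma/2)\ell$ in $R$ form a $(\theta,\gamma)$-sparse set. So Lemma~\ref{lem:frac} provides weights $x_Q$.

For each $Q=(v_1,\dots,v_k)$, embed $\lfloor(1-\xi/2)x_QL/|V(F)|\rfloor$ copies of $F$ with their $i$th classes in $V_{v_i}$. Every cluster keeps at least $\xi L/2$ unused vertices throughout, so by Lemma~\ref{lem:embed} all copies can be chosen disjoint. At most $(\xi/2+\eps)n+O(1)$ vertices are missed.
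\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:exact}}\label{sec:outline}

The sharpness of~\eqref{eq:exact} is shown in Subsection~\ref{sub:constr}. We prove its sufficiency together with the following variant.

\begin{prop}\label{prop:star}
If $H$ is a star with $h\ge3$, and $G$ satisfies~\eqref{eq:ore} as well as~\eqref{eq:exact}, then $r_0$ may be replaced by $(h-1)(h-2)$ in the first assertion of Theorem~\ref{thm:exact}.
\end{prop}

Let $H_p$ be the subgraph of $H$ induced by its last $p$ classes, and put $W(H_1)=0$. Clearly $W(H)\ge(k-1)(g-1)$. If $H$ is a bottle-graph, then
\begin{equation}\label{eq:Wp}
W(H_p)\le(p-1)\kappa\qquad\text{for }p\in[1,k].
\end{equation}
This is immediate for $p\le2$. For $p\ge3$ and $\sigma=\omega$, it says that $p\omega-1\le(p-1)(2\omega-1)$. For $p\ge3$ and $\sigma<\omega$, we have $W(H_p)\le(p-1)\bigl(q(\omega-\sigma-1)+2\omega\bigr)\le(p-1)\kappa$. In particular, $r_0\ge W(H)$ for every $H$.

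Suppose that there is a sequence of counterexamples $(G,m)$ with $n\to\infty$. Asymptotic notation refers to this sequence. We may assume that $m/n\to\mu\in[\mu_0,1/h]$. Put
\[
r=n-hm,\qquad \theta=\frac{1-\sigma\mu}{k-1}\ge\frac\omega h\ge\frac1k .
\]
Then $f=(\theta+o(1))n$ and $r\ge(k-1)(g-1)$, also in the setting of Proposition~\ref{prop:star}. Condition~\eqref{eq:exact} reads
\begin{equation}\label{eq:bar}
\bd(x)+\bd(y)\le2(f-w)+3+\pi\le2f+1\qquad\text{for all nonadjacent }x,y .
\end{equation}

Let $t\ge0$ be the largest integer such that, along some subsequence, $G$ has disjoint sets $X_1,\dots,X_t$ with $|X_i|=(\theta+o(1))n$ and $e(X_i)=o(n^2)$. Pass to this subsequence. By the maximality of $t$, there is $\gamma>0$ such that, for all large $n$,
\begin{equation}\label{eq:max}
G\text{ does not have $t+1$ disjoint $(\theta,\gamma)$-sparse sets.}
\end{equation}
We have $t\le k$, and $t=k$ is possible only if $\mu=1/h$ and $\sigma=\omega$. Let $\tau_H=1$ if $H$ is a bottle-graph, and $\tau_H=k-1$ otherwise. There are three cases. In each we find $m$ disjoint copies of $H$, which is a contradiction.

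\medskip\noindent\textbf{Case 1: $\mu<1/h$ and $t\le k-2$.}
Let $\ba(x)=(1-(h-a_1)x,\,a_2x,\dots,a_kx)$. Then $\theta(\ba(\mu))=\theta$ and $\tau(\ba(\mu))=k-1$. Take a rational $\mu'\in(\mu,1/h)$ sufficiently close to $\mu$, and a complete $k$-partite graph $F$ with color-vector $\ba(\mu')$ such that $\mu'|V(F)|$ is an integer. The graph $F$ contains $\mu'|V(F)|$ disjoint copies of $H$. By Lemma~\ref{lem:almost}, $G$ contains $(\mu'-o(1))n>m$ disjoint copies of $H$.

\medskip\noindent\textbf{Case 2: $\mu=1/h$ and $t<\tau_H$.}
Here we use the following lemma, proved in Section~\ref{sec:general}.

\begin{lemma}\label{lem:general}
Let $H=K_{a_1,\dots,a_k}$ and $\theta=\omega/h$. For every $\gamma>0$ there is $\eta>0$ such that the following holds for large $n$ and all $\Gamma\le(\theta+\eta)n$. Let $G$ be an $n$-vertex graph with $\bd(x)+\bd(y)\le2\Gamma$ for all nonadjacent $x,y$, and without $\tau_H$ disjoint $(\theta,\gamma)$-sparse sets. Then $G$ has an $H$-tiling that misses at most $W(H)+h-1$ vertices. If $H$ is a star with $h\ge3$ and $\Gamma=\theta n$, then $G$ has one that misses at most $(h-1)^2$ vertices.
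\end{lemma}

Apply it with $\Gamma=f+1$, or with $\Gamma=\theta n$ for Proposition~\ref{prop:star}. The tiling misses fewer than $r+h$ vertices, so it has at least $m$ members.

\medskip\noindent\textbf{Case 3: either $t\ge k-1$, or $H$ is a bottle-graph, $\mu=1/h$ and $1\le t\le k-2$.}
This is the extremal case, treated in Section~\ref{sec:extremal}.

\section{The general case}\label{sec:general}

In this section we prove Lemma~\ref{lem:general}. We use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, with the connecting chains of Lo and Markstr\"om~\cite{LM} and the lattices of Keevash and Mycroft~\cite{KM} and Han~\cite{Han}. This reduces the problem to finding a short nonnegative vector in a given coset of a lattice.

Choose $\eps\ll d\ll\eta\ll\gamma,1/h$, and apply Lemma~\ref{lem:reg} with the clique $\Vl=\{v:\bd(v)>\Gamma\}$. Put
\[
D=(\theta+2\eta)\ell,\qquad s=\ell-(k-1)D=\bigl(\sigma/h-2(k-1)\eta\bigr)\ell .
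\]
Then $R$ is $D$-dense, so every clique with fewer than $k$ entries extends to a $k$-clique. Since $\omega/\sigma<q+1$, we also have $D<(q+1)s$.

\subsection{Classes of clusters and their lattice}

Consider the equivalence relation on $V(R)$ generated by the pairs that lie in $N(T)$ for some $(k-1)$-clique $T$. Let $\mathcal P$ be the set of its \emph{classes}, and let $[i]$ be the class of $i$. Each class lies in one component of $R$. If $R$ has loops, then all looped vertices and all their neighbors lie in one class $P_0$, as we see by taking $T=(i,\dots,i)$. All other classes are called \emph{plain}.

\begin{prop}\label{prop:classes}
Every plain class has size at least $s$, and there are at most $k+q-1$ plain classes.
\end{prop}

\begin{proof}
Let $[i]$ be plain, and take a $(k-1)$-clique $T$ with $i\in N(T)$. No vertex of $T$ has a loop, so $|[i]|\ge|N(T)|\ge s$.

Let $Q\ni i$ be a maximal set of pairwise adjacent vertices. It has no looped vertex, and $j=|Q|\ge k$. Let $Y$ be the set of vertices with at most $k-2$ neighbors in $Q$. Every vertex outside $Y$ is equivalent to a vertex of $Q$. By maximality, every vertex has at most $j-1$ neighbors in $Q$. Hence $\ell+(j-k+1)|Y|\le\sum_{v\in Q}\bd(v)\le jD$, that is,
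\[
|Y|\le D-\frac{s}{j-k+1}.
\]
If $j=k$, then $|Y|<qs$. So at most $q-1$ plain classes lie inside $Y$, and at most $k$ classes meet $Q$. If $j>k$, then all vertices of $Q$ are equivalent, and at most $q$ plain classes lie inside $Y$.
\end{proof}

Let $\bu_P$, $P\in\mathcal P$, be the unit vectors of $\mathbb Z^{\mathcal P}$, and write $|\bz|$ for the sum of the coordinates of $\bz$. Let $\Lambda$ be the lattice generated by the vectors $\sum_{j=1}^k a_j\bu_{[i_j]}$, where $(i_1,\dots,i_k)$ runs over the $k$-cliques of $R$.

\begin{prop}\label{prop:lattice}
Suppose that a component of $R$ consists of $c$ classes. Then every integer vector supported on these classes is congruent modulo $\Lambda$ to a nonnegative vector $\bz$ supported on them with
\[
|\bz|\le(c-1)(g-1)+h-1\le c(h-1).
\]
\end{prop}

\begin{proof}
We claim that $g(\bu_{[i]}-\bu_{[j]})\in\Lambda$ for every edge $ij$. Take a $(k-1)$-clique $T$ containing $i$ with $j\in N(T)$. If $a_1>\sigma$, subtract the generators given by the orderings $(i,\dots,j)$ and $(j,\dots,i)$ of the resulting $k$-clique.

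If $a_1=\sigma$, we show that $[i]=[j]$. If $T$ has a looped vertex, then both classes are $P_0$. Otherwise $|N(T)|\ge s\ge(\theta-\gamma/2)\ell$. As $\tau_H=1$, the set $N(T)$ contains an edge or loop $xy$. Then $T$, $x$ and $y$ form a $(k+1)$-clique, so $[i]=[x]$. Also $[x]=[j]$, since both vertices lie in $N(T)$. This proves the claim.

By connectivity, $g(\bu_P-\bu_{P'})\in\Lambda$ for any two classes of the component. Adding a multiple of a generator, we may bring the coordinate sum of the given vector into $[(c-1)(g-1),\,(c-1)(g-1)+h-1]$. Using the vectors $g(\bu_P-\bu_{P'})$, we then bring $c-1$ coordinates into $[0,g-1]$. The last coordinate is now nonnegative.
\end{proof}

In particular, $\mathbb Z^{\mathcal P}/\Lambda$ is finite. Since $|\mathcal P|\le k+q\le h+1$, every coset contains a nonnegative vector $\bz$ with $|\bz|<h^2$.

\subsection{Handling exceptional vertices}

If $R$ has a loop, let $\Vo=\emptyset$. Otherwise let $\Vo=\{v:\bd(v)>(\theta+\frac{2\sigma}{3h})n\}$, so that $\Vo\subseteq\Vl\subseteq V_0$. We assign a class to every vertex outside $\Vo$.

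A vertex $v$ \emph{sees} a cluster $V_j$ if $d_G(v,V_j)\ge dL/2$, and it sees a clique of $R$ if it sees all its clusters. For each $i$, fix a $(k-1)$-clique $T(i)$ with $i\in N(T(i))$, taking $T(i)=(i,\dots,i)$ if $i$ has a loop. A vertex $v\in V_i$ is \emph{normal} if it sees $T(i)$, and then its class is $[i]$. All other vertices of $G$ are \emph{exceptional}. By regularity, there are at most $k\eps L$ of them in each cluster, and at most $(k+1)\eps n$ in total.

If $R$ has a loop, then the exceptional vertices in $\Vl$ get the class $P_0$. Let $v\notin\Vo$ be any other exceptional vertex. An \emph{anchor} of $v$ is a pair $(T,i)$, where $T$ is a $(k-1)$-clique seen by $v$ and $i\in N(T)$. We have $d(v)\ge((k-2)\theta+\frac{\sigma}{3h})n$, so $v$ sees at least $(k-2)D+\frac{\sigma}{4h}\ell$ clusters. By Proposition~\ref{prop:greedy}(i), $v$ has an anchor avoiding any given set of fewer than $\frac\sigma{4h}\ell$ clusters. As $|\mathcal P|\le h+1$, there is a class $P$ such that
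\begin{equation}\label{eq:anchor}
\text{every set of at most $\sqrt\eps\,\ell$ clusters is avoided by some anchor $(T,i)$ of $v$ with $i\in P$.}
\end{equation}
Indeed, otherwise the union of one offending set for each class would meet every anchor. We give $v$ such a class $P$.

For $X\subseteq V(G)\setminus\Vo$, the \emph{index} $\bi(X)\in\mathbb Z^{\mathcal P}$ counts the vertices of $X$ of each class.

\begin{lemma}\label{lem:absorb}
Let $Z\subseteq V(G)\setminus\Vo$ with $|Z|\le h^2$, and let $V'=V(G)\setminus(\Vo\cup Z)$. If $\bi(V')\in\Lambda$, then $G[V']$ has an $H$-factor.
\end{lemma}

\begin{proof}
Every copy of $H$ in $G^*$ on normal vertices has its index in $\Lambda$. Indeed, one vertex from each color-class gives a $k$-clique of $R$, so vertices in the same color-class lie in equivalent clusters.

\medskip\noindent\textbf{Phase I: Reserving absorbers.}
Let $\lambda=|\mathbb Z^{\mathcal P}/\Lambda|$. A \emph{block} is a nonempty set $U$ of at most $\lambda$ normal vertices with $\bi(U)\in\Lambda$. An \emph{absorber} for $U$ is a set $A\subseteq V'\setminus U$ of normal vertices such that both $G^*[A]$ and $G[A\cup U]$ have $H$-factors.

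Given a block $U$, we build an auxiliary graph $F$ with $U\subseteq V(F)$, and a homomorphism $\phi:F\to R$ that sends each vertex of $U$ to its cluster. Write $\bi(U)$ as a difference of two sums of generators. This gives disjoint unions $F^+$ and $F^-$ of copies of $H$, each copy mapped to a $k$-clique, and a pairing of $U\cup V(F^-)$ with $V(F^+)$ in which paired vertices have equivalent images.

For each pair $(x,x')$, where $x'\in V(F^+)$, choose vertices $\phi(x)=i_0,i_1,\dots,i_j=\phi(x')$ and $(k-1)$-cliques $T_1,\dots,T_j$ with $i_{l-1},i_l\in N(T_l)$. We may begin with $i_1=i_0$ and $T_1=T(i_0)$. Put $x_0=x$ and $x_j=x'$, and add new vertices $x_1,\dots,x_{j-1}$ with $\phi(x_l)=i_l$. For each $l\in[1,j]$, add a new copy of $K_{a_1,\dots,a_{k-1},a_k-1}$. Map its first $k-1$ color-classes to $T_l$ and its last one to $i_l$, and join $x_{l-1}$ and $x_l$ to its first $k-1$ color-classes.

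The vertices added for $(x,x')$ can be tiled together with $x$, and also together with $x'$. The first option and $F^+$ give an $H$-factor of $F$. The second option and $F^-$ give an $H$-factor of $F-U$. The graph $F$ has maximum degree at most $2h$, and each of its vertices has at most one neighbor in $U$. Its order can be bounded in terms of $M$ and $H$, since there are boundedly many possibilities for $R$ and $\phi|_U$. Adding further copies of $H$, we may assume that $F-U$ has the same bounded order $c_0$ for all $U$.

Apply Lemma~\ref{lem:embed} to $F-U$. As target sets take the normal vertices outside $U\cup Z$ in the appropriate clusters, restricted to $N_G(u)$ for the $F$-neighbors of $u\in U$. These sets are large enough because $u$ is normal. So every block has at least $\beta n^{c_0}$ absorbers of size $c_0$, where $\beta\ll\eps,1/c_0,1/M$.

Select each $c_0$-set independently with probability $\beta n^{1-c_0}/10$. By the inequalities of Chernoff and Markov, with positive probability at most $\beta n$ sets are selected, at most $\beta^2n/50$ pairs of them intersect, and every block has at least $\beta^2n/20$ selected absorbers. Discard the sets that intersect another selected set or absorb no block. This leaves a family $\mathcal A$ of disjoint sets with at least $\beta^2n/100$ absorbers for every block. Each member of $\mathcal A$ has its index in $\Lambda$.

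\medskip\noindent\textbf{Phase II: Covering the exceptional vertices.}
If $R$ has a loop, tile the exceptional vertices of $V'\cap\Vl$ together with at most $h-1$ unused vertices of $V'$ from a looped cluster. Each of these copies has index $h\bu_{P_0}\in\Lambda$.

Cover the other exceptional vertices $v\in V'$ one at a time. Call a cluster \emph{full} if more than $dL/4$ of its vertices are exceptional, in $Z$, in a member of $\mathcal A$, or already used. There are at most $2h(k+1)\eps n$ such vertices, so at most $\sqrt\eps\,\ell$ clusters are full. By~\eqref{eq:anchor}, $v$ has an anchor $(T,i)$ that avoids the full clusters, where $[i]$ is the class of $v$. Lemma~\ref{lem:embed} gives a new copy of $H$ with its first $k-1$ color-classes in the clusters of $T$, and with $v$ and $\sigma-1$ vertices of $V_i$ as its last color-class. All its vertices other than $v$ are normal, and its index is in $\Lambda$.

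\medskip\noindent\textbf{Phase III: Completing the factor.}
The remaining set $V''\subseteq V'$ consists of $n''\ge(1-\sqrt\eps)n$ normal vertices, and $\bi(V'')\in\Lambda$. In $G^*[V'']$, the vertices with $\bd(v)>(\theta+2\eta)n''$ lie in $\Vl$ and so form a clique. A $(\theta,\gamma/2)$-sparse set of $G^*[V'']$ is $(\theta,\gamma)$-sparse in $G$. By Lemma~\ref{lem:almost}, applied with the color-vector of $H$, the graph $G^*[V'']$ has an $H$-tiling whose set $X$ of missed vertices has size at most $\beta^2n/100$. We have $\bi(X)\in\Lambda$.

Any sequence of $\lambda$ elements of an abelian group of order $\lambda$ has a nonempty subsequence with sum zero. So $X$ can be partitioned into blocks. Absorb each block into its own member of $\mathcal A$, and tile the other members of $\mathcal A$ by themselves.
\end{proof}

\subsection{Bounding the leftover vertices}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
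Let $\bz$ be a nonnegative vector congruent to $\bi(V(G)\setminus\Vo)$ with $|\bz|$ minimum. Choose any set $Z$ of index $\bz$, apply Lemma~\ref{lem:absorb}, and tile the clique $\Vo$ greedily. This misses $|\bz|$ vertices, and at most $h-1$ further vertices if $\Vo\ne\emptyset$. We bound $|\bz|$ by applying Proposition~\ref{prop:lattice} to each component of $R$.

\medskip\noindent\textbf{(a) The case $k\ge3$.}
Here $D<\ell/2$, so all plain classes lie in one component. By Proposition~\ref{prop:classes}, they contribute at most $(k+q-2)(g-1)+h-1=W(H)$. If $P_0$ exists, it adds $g-1$ or $h-1$, according as it lies in this component or not, and then $\Vo=\emptyset$. So at most $W(H)+h-1$ vertices are missed.

\medskip\noindent\textbf{(b) The case $k=2$.}
Let $c=|\mathcal P|$, so that $|\bz|\le c(h-1)$. It suffices to show that $c\le q+1$, and that $c\le q$ if $\Vo\ne\emptyset$. Two vertices of $R$ are now equivalent exactly when an even walk joins them. So all neighbors of a class $P$ lie in one class $P^*$. The map $P\mapsto P^*$ is an involution, and it fixes $P_0$.

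Suppose that $x\in V(G)$ has at most $\frac{\sigma}{2h}n$ neighbors in the clusters of a plain class $P$. Since $|P|\ge s$, some normal vertex $y$ of class $P$ is nonadjacent to $x$. The degree sum condition and~\eqref{eq:inherit} give
\begin{equation}\label{eq:partner}
|P^*|/\ell\ge 2\sigma/h-3\eta-d(x)/n .
\end{equation}

If $R$ has no loop, then $c\le q+1$ by Proposition~\ref{prop:classes}. Suppose that $R$ has a loop and a plain class $P$. Then we may take $x$ in a looped cluster, and $d(x)/n\le|P_0|/\ell+\eta$. So $|P_0|+|P^*|\ge2s$. Hence $cs\le\ell=D+s<(q+2)s$, and again $c\le q+1$.

If there is a vertex $x\in\Vo$, then $d(x)<\frac\sigma{3h}n$ and all classes are plain. By~\eqref{eq:partner}, every class has size at least $\frac{8\sigma}{5h}\ell$. Therefore
\begin{equation}\label{eq:few}
c\le\frac{5h}{8\sigma}<\frac{5(q+2)}{8}<q+1 .
\end{equation}

\medskip\noindent\textbf{(c) Stars.}
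Let $H=K_{\omega,1}$ with $\omega=h-1\ge2$, and let $\Gamma=\theta n$. We must miss at most $\omega^2$ vertices. If $\Vo\ne\emptyset$, then $c\le 5h/8<h-1$ by~\eqref{eq:few}, and we are done. So we may assume that $\Vo=\emptyset$ and $|\bz|>\omega^2$. By (b), this forces $c=h$.

We may also assume that $z_P\le\omega$ for all $P$. If $P=P^*$, this follows from minimality and $h\bu_P\in\Lambda$. If $P\ne P^*$, then $z_P+z_{P^*}\le2\omega-2$ by Proposition~\ref{prop:lattice}. If moreover $z_P>\omega$, then $z_{P^*}=0$ because $\omega\bu_P+\bu_{P^*}\in\Lambda$. In that case we replace $(z_P,0)$ by the congruent pair $(z_P-\omega+1,\omega-1)$. Now $\sum_P(\omega-z_P)\le\omega-1$, so
\begin{equation}\label{eq:z}
1\le z_P\le\omega\qquad\text{and}\qquad z_P+z_{P'}\ge h\quad\text{for }P\ne P'.
\end{equation}

We can choose a normal vertex $x_P$ of each class $P$ so that $\sum_Pd(x_P)\ge n$. Indeed, normal vertices of plain classes have degree at least $n-\Gamma=n/h$. If $P_0$ exists, take $x_{P_0}$ in a looped cluster and, as in (b), take one other $x_P$ nonadjacent to it. These two have degree sum at least $2n/h$.

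Let $V(P)$ be the set of vertices of $G$ of class $P$. Since
\[
\sum_P\bigl(|V(P^*)|-z_{P^*}+\omega-1\bigr)=n-|\bz|+\omega^2-1<n,
\]
some $P$ satisfies $d(x_P)\ge|V(P^*)|-z_{P^*}+\omega$. So $N(x_P)\cup\{x_P\}$ has at least $h-z_{P^*}$ vertices outside $V(P^*)$. As $x_P$ is normal, this set has more than $h$ vertices inside $V(P^*)$. Hence there is a copy of $H$ centered at $x_P$ with exactly $z_{P^*}$ vertices in $V(P^*)$. By~\eqref{eq:z}, its index is at most $\bz$ in every coordinate, so we may choose $Z$ to contain it. Adding this copy to the tiling, we miss only $|\bz|-h\le h\omega-h<\omega^2$ vertices.
\end{proof}

\section{The extremal case}\label{sec:extremal}

We return to the setting of Section~\ref{sec:outline} and treat Case 3. The scheme comes from~\cite{KSS,SZ,KO} and is also used in~\cite{GGWZ}: shrink oversized sparse sets with stars, tile the rest of the graph, and extend by Hall's theorem. For an exact result we have to count every unused vertex. Fix $\beta\ll\mu,1/h$. All asymptotic estimates below are uniform in the vertices and sets involved.

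\subsection{The partition}

By~\eqref{eq:bar}, the set $\Vl=\{v:\bd(v)>f\}$ is a clique.

\begin{lemma}\label{lem:partition}
There are a partition $U_1,\dots,U_t,B$ of $V(G)$ and a set $B^*\subseteq B$ of size $o(n)$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $(\theta-o(1))n\le|U_i|\le f$ and $e(U_i)=o(n^2)$. Only $o(n^2)$ nonadjacent pairs meet two different parts.
\item Each vertex outside $B^*$ has at most $3\beta n$ non-neighbors outside its own part. Each $v\in B^*$ has $\bd(v)\le(\theta+o(1))n$.
\item Each $v\in B$ either has at least $\beta n/2$ neighbors in every $U_i$, or is designated a \emph{center}. A center has $w$ designated neighbors, its \emph{leaves}, in one set $U_i$ with $|U_i|=f$, and it has at most $3\beta n$ non-neighbors outside this set. Distinct centers have disjoint sets of leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0=V(G)\setminus(X_1\cup\dots\cup X_t)$. For $i\ge1$, the clique $\Vl$ meets $X_i$ in $o(n)$ vertices. So $\sum_{v\in X_i}\bd(v)\le|X_i|^2+o(n^2)$, and only $o(n^2)$ edges are missing between $X_i$ and its complement. Hence, for some $\rho=o(1)$, all but $\rho n$ vertices are \emph{good} in the following sense: a vertex $v\in X_i$ is good if it has at most $\rho n$ non-neighbors outside $X_i$ and, when $i\ge1$, at most $\rho n$ neighbors in $X_i$. By~\eqref{eq:bar},
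\begin{equation}\label{eq:good}
\bd(v)\le(\theta+o(1))n\quad\text{whenever $v$ is nonadjacent to a good vertex of }X_1\cup\dots\cup X_t .
\end{equation}

Let $U_i=\{v:d(v,X_i)\le\beta n\}$ for $i\in[1,t]$. By~\eqref{eq:good}, each $v\in U_i$ has at most $(\beta+o(1))n$ non-neighbors outside $X_i$. So the sets $U_i$ are disjoint. Let $B$ consist of the remaining vertices. Good vertices of $X_i$ lie in $U_i$, and those of $X_0$ lie in $B$, so the two partitions differ in $o(n)$ vertices. Thus each $v\in U_i$ has at most $2\beta n$ neighbors in $U_i$ and at most $2\beta n$ non-neighbors outside it. Let $B^*$ be the set of vertices of $B$ with more than $2\beta n$ non-neighbors outside $B$. These vertices are not good, and~\eqref{eq:good} applies to them.

Suppose that $|U_i|=f+y$ with $y\ge1$; note that $y=o(n)$. We claim that $G[U_i]$ contains $y$ disjoint copies of $K_{1,w}$. By~\eqref{eq:bar}, nonadjacent $x,x'\in U_i$ satisfy
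\[
d(x,U_i)+d(x',U_i)\ge2(w+y)-3-\pi .
\]
Suppose that a maximal family of disjoint copies has fewer than $y$ members, and let $T$ be its vertex set. Then $G[U_i\setminus T]$ has maximum degree at most $w-1$.

If $y=1$, then $T=\emptyset$. The inequality forces $\pi=1$ and shows that $G[U_i]$ is $(w-1)$-regular. This is impossible, since $w-1$ and $f+1$ are both odd.

If $y\ge2$, then any two nonadjacent vertices of $U_i\setminus T$ together send at least $2y-1-\pi\ge y$ edges to $T$. So the vertices of $U_i\setminus T$ with fewer than $y/2$ neighbors in $T$ form a clique, of size at most $w$. Hence $(\theta-o(1))ny/2\le2\beta n|T|\le2\beta n(w+1)y$, a contradiction. This proves the claim.

For each such $i$, move the centers of these $y$ stars from $U_i$ to $B$, and add them to $B^*$. Only $o(n)$ vertices move, and (i)--(iii) follow.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $m'=m-o(n)$, and let $T_1,\dots,T_{m'}$ be disjoint, possibly empty, subsets of $B\setminus B^*$. Let $U_i'\subseteq U_i$, and let $x_{ji}$ be positive integers with $\sum_jx_{ji}\le|U_i'|$ for all $i$ and $|T_j|+\sum_ix_{ji}=h$ for all $j$. Then there are disjoint sets $T_{ji}\subseteq U_i'$ of size $x_{ji}$ such that, for each $j$, any two of $T_j,T_{j1},\dots,T_{jt}$ are completely joined.
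\end{lemma}

\begin{proof}
Treat $i=1,\dots,t$ in turn. Create $x_{ji}$ slots for each $j$, and choose as many vertices of $U_i'$ as there are slots. Join a vertex to a slot of $j$ if it is adjacent to all of $T_j\cup T_{j1}\cup\dots\cup T_{j,i-1}$. Both sides of this bipartite graph have the same size, which is at least $m'\ge\mu n/2$. By Lemma~\ref{lem:partition}(ii), every element misses at most $3h\beta n$ elements of the other side. So Hall's theorem gives a perfect matching, which defines the sets $T_{ji}$.
\end{proof}

\subsection{Extremal subcase (I): $t\le k-1$}

Let $p=k-t$ and $h_p=|V(H_p)|$. Since $t=k-1$ or $H$ is a bottle-graph, the numbers $a_1,\dots,a_t$ have mean $\omega$, and $a_t=w$. Also
\begin{equation}\label{eq:B}
|B|=\bigl((p-1)\theta+\sigma\mu+o(1)\bigr)n .
\end{equation}

The \emph{type} of a copy of $H$ lists the numbers of its vertices in $U_1,\dots,U_t$; its other vertices lie in $B$. A type is \emph{standard} if it is a permutation of $(a_1,\dots,a_t)$. It is \emph{reduced} if it arises from a standard type by lowering one entry equal to $a_1$ by $g$. Given a list of $m$ types, the \emph{slack} $s_i$ is $|U_i|$ minus the number of vertices that the list requires from $U_i$. The slack $s_B$ of $B$ is defined in the same way. Thus $s_B+\sum_is_i=r$.

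\begin{prop}\label{prop:list}
There is a list of $m$ standard or reduced types with $s_1,\dots,s_t\ge0$ and $s_B\ge W(H_p)$. Every standard type occurs in it $\Omega(n)$ times. It has $o(n)$ reduced types, and none if $\mu<1/h$.
\end{prop}

\begin{proof}
Start by using the $t!$ orderings of $(a_1,\dots,a_t)$ as equally as possible. Then $s_i=|U_i|-\omega m+O(1)\ge-o(n)$, and $s_i>0$ if $\mu<1/h$. Each change below raises a negative $s_i$ and makes no other $s_{i'}$ negative or more negative. So there are only $o(n)$ changes, and every standard type stays available.

If $H$ is a bottle-graph, then $s_i\le f-\omega m\le r/(k-1)$ for all $i$. Otherwise $t=k-1$ and $1\le a_1-w\le g$. In this case, as long as $s_i<0$ and $s_{i'}\ge g$ for some $i,i'$, take a type with $a_1$ in position $i$ and $w$ in position $i'$, and swap these entries. If this ends with all $s_i\ge0$, then we are done, because
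\[
s_B=|B|-\sigma m\ge n-(k-1)f-\sigma m\ge0=W(H_1).
\]
If not, it ends with $s_i\le g-1\le r/(k-1)$ for all $i$.

So we may assume that $s_i\le r/(k-1)$ for all $i$. As long as some $s_i$ is negative, take a standard type with $a_1$ in position $i$ and lower this entry by $g$. A negative slack ends up in $[0,g-1]$. Finally, $0\le s_i\le r/(k-1)$ for all $i$, and so
\[
s_B\ge r-\frac{tr}{k-1}=\frac{(p-1)r}{k-1}\ge W(H_p).
\]
For $p\ge2$, the last inequality follows from $r\ge r_0=(k-1)\kappa$ and~\eqref{eq:Wp}.
\end{proof}

\begin{prop}\label{prop:copies}
Let $X$ be a set of $o(n)$ vertices that contains $B^*$ and all leaves.
\begin{enumerate}[{\rm(i)}]
\item Every $v\in B^*$ lies in a copy of $H$ of standard type that meets $X$ only in $v$ and its leaves, if it has any.
\item If $\mu=1/h$, then $G-X$ contains a copy of $H$ of every reduced type.
\end{enumerate}
\end{prop}

\begin{proof}
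(i) Let $Y$ be the set of vertices outside $X$ that are adjacent to all leaves of $v$; if $v$ is not a center, then $Y=V(G)\setminus X$. By Lemma~\ref{lem:partition}(ii), $|B\setminus Y|\le\mu n/4$.

There are $\Omega(n^p)$ cliques $(v_1,\dots,v_p)$ in $B\cap Y$ with $v_1,\dots,v_{p-1}\in N(v)$. This is clear if $v$ has at least $\mu n/4$ neighbors in $\Vl\cap B\cap Y$. Otherwise choose $v_1,\dots,v_{p-1}$ greedily outside $\Vl$, and then choose $v_p$. Each new vertex has to be adjacent to at most $p-1$ given vertices, all with $\bd\le(\theta+o(1))n$. By~\eqref{eq:B}, there are at least $\mu n/3$ choices each time.

Append a vertex of $N(v)\cap U_j\cap Y$ for every $j$ such that $U_j$ contains no leaf of $v$. By Lemma~\ref{lem:partition}, each has $\Omega(n)$ choices, and almost all resulting tuples are cliques. Lemma~\ref{lem:erdos} gives pairwise completely joined $h$-sets, one for each position. Take $v$ and $\sigma-1$ vertices from the set for $v_p$ as the last color-class of $H$. Take the other color-classes of $H_p$ from the sets for $v_1,\dots,v_{p-1}$. Take the first $t$ color-classes from the sets in the parts $U_j$, except that the leaves form the color-class of size $a_t=w$ if $v$ is a center.

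(ii) Suppose that $a_1>\sigma$. The same count without $v$ gives $k$ pairwise completely joined $h$-sets, one in each $U_j$ and $p$ in $B$. Take a copy of $H$ of a suitable standard type in them, and interchange the positions of its first and last color-classes.

Suppose that $a_1=\sigma$, so $g=1$ and $\sigma\mu=\theta$. Then $B\setminus X$ contains $\Omega(n^{p+1})$ cliques of order $p+1$. This is clear if $|\Vl\cap B|\ge\mu n/2$. Otherwise choose a clique $v_1,\dots,v_{p-1}$ greedily in $B\setminus(X\cup\Vl)$. Its common neighborhood in $B\setminus X$ has at least $(\theta-o(1))n$ vertices. By~\eqref{eq:max} and Lemma~\ref{lem:partition}(i), it spans more than $\gamma n^2$ edges, which gives the count. As before, we obtain $k+1$ pairwise completely joined $h$-sets, one in each $U_j$ and $p+1$ in $B$. Take a copy of standard type, and replace one of its vertices in the required part $U_j$ by a vertex of the extra set.
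\end{proof}

Take the list from Proposition~\ref{prop:list}. Apply Proposition~\ref{prop:copies} $o(n)$ times, adding the used vertices to $X$ each time. We obtain disjoint copies of $H$ that realize all reduced types of the list and cover $B^*$. Delete their vertices from $G$ and their types from the list. There remain $m'=m-o(n)$ standard types, sets $U_i'\subseteq U_i$ large enough for them, and a set $B'\subseteq B\setminus B^*$ with
\[
|B'|=h_pm'+s_B\ge h_pm'+W(H_p).
\]

The graph $G[B']$ contains $m'$ disjoint copies of $H_p$. This is trivial for $p=1$. If $p\ge2$, then $H_p$ is a bottle-graph, $\mu=1/h$ and $|B'|=(h_p/h+o(1))n$. Thus $f+1=(\omega/h_p+o(1))|B'|$, and~\eqref{eq:bar} holds in $G[B']$. By~\eqref{eq:max}, $G[B']$ has no $(\omega/h_p,\gamma/2)$-sparse set. So Lemma~\ref{lem:general} gives an $H_p$-tiling of $G[B']$ that misses at most $W(H_p)+h_p-1$ vertices. It has at least $m'$ members.

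Lemma~\ref{lem:hall} extends these copies of $H_p$ to disjoint copies of $H$ of the remaining types. In total we have $m$ copies.

\subsection{Extremal subcase (II): $t=k$}

Now $a_1=\dots=a_k=\omega$, $|B|=o(n)$ and $f\ge\omega m$. Let $y_i=\max\{\omega m-|U_i|,0\}$ and $y=\sum_iy_i$. If $y>0$, then
\[
y+\sum_i|U_i|=\sum_i\max\{|U_i|,\omega m\}\le\omega m+(k-1)f\le n .
\]
So $y\le|B|$, and we can assign $y_i$ vertices of $B$ to each $i$, all distinct.

If a center is assigned to $i$, then its leaves are not in $U_i$, since $|U_i|<f$. The counting argument for Proposition~\ref{prop:copies}(i), with no vertices $v_1,\dots,v_p$, therefore applies to every assigned vertex $v$. If $v$ is assigned to $i$, it gives a copy of $H$ consisting of $v$, $\omega-1$ vertices of $U_i$, and $\omega$ vertices of every other $U_j$. These $y=o(n)$ copies can be chosen disjoint. Each $U_i$ then has at least $\omega(m-y)$ unused vertices. Lemma~\ref{lem:hall}, with all $T_j$ empty, gives $m-y$ further copies.

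This completes Case 3, and with it the proofs of the first assertion of Theorem~\ref{thm:exact} and of Proposition~\ref{prop:star}.

\section{The optimal number of uncovered vertices}\label{sec:leftover}

\subsection{Constructions}\label{sub:constr}

Let $w=a_{k-1}$. We use the familiar device of placing sparse graphs without short cycles inside oversized parts; for stars, compare~\cite{Ota}.

If $N$ is large and $(w-1)N$ is even, then there is a $(w-1)$-regular graph $F_N$ on $N$ vertices with no cycle of length $3$ or $4$; see~\cite{Bol}. If $(w-1)N$ is odd, obtain $F_N$ from $F_{N-1}$ by deleting $(w-2)/2$ edges that are far apart and joining their ends to a new vertex. This vertex has degree $w-2$, and no short cycle arises. Let $G(n,N)$ be the join of $k-1$ copies of $F_N$ and a clique $B$ on $n-(k-1)N$ vertices.

\begin{prop}\label{prop:barrier}
Every copy of $H$ in $G(n,N)$ has at least $\sigma$ vertices in $B$.
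\end{prop}

\begin{proof}
The vertices of $H$ that lie in one copy of $F_N$ induce in $H$ a complete multipartite graph with no triangle, no $4$-cycle, and maximum degree less than $w$. So they lie in one color-class, or they form a star with at most $w$ vertices. If the first alternative holds for $j$ copies of $F_N$, then at most $a_1+\dots+a_j+(k-1-j)w\le h-\sigma$ vertices lie outside $B$.
\end{proof}

In $G(n,f+1)$ we have $|B|<\sigma m$, so there are no $m$ disjoint copies of $H$. Nonadjacent vertices have degree sum at least $2(n-f+w)-4-\pi$, and the minimum degree is $n-f+w-2-\pi$. This completes the proof of Theorem~\ref{thm:exact}.

\begin{prop}\label{prop:lower}
The following bounds hold, and each is shown by arbitrarily large graphs with $\delta(G)\ge(1-\omega/h)n$.
\begin{enumerate}[{\rm(i)}]
\item $C(H)\ge S_w$, where $w=a_{k-1}$.
\item If $k=2$, $\sigma\ge2$ and $\omega\ge3$, then $C(H)\ge\lfloor h/\sigma\rfloor(h-1)$.
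\item If $H$ is a star, then $C(H)\ge(h-1)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $J_w=D-\omega\nu$, with $D$ and $w$ not both even. We can make $\nu$ arbitrarily large by repeatedly adding $2(k-1)$ to $\nu$ and $2(h-\sigma)$ to $D$. Let
\[
n=\sigma\nu+(k-1)D+b_w=h\nu+S_w,\qquad N=D+w-1 .
\]
Then $(w-1)N$ is even, so $\bd(v)\le D$ for all vertices of $G(n,N)$. Moreover $\omega n-hD=\omega b_w-\sigma J_w\ge0$. Finally, $|B|=\sigma\nu+\sigma-1$, so an $H$-tiling has at most $\nu$ members.

(ii) Let $c=\lfloor h/\sigma\rfloor$, and let $N\equiv-1\pmod h$ be large. Take a $c\times N$ array of vertices, and join two vertices if they share a row or a column. Every degree is $N+c-2\ge N\ge\sigma n/h$. If two vertices have at least three common neighbors, then they lie in a row or column that contains all their common neighbors. So every copy of $H$ lies in a row or a column. As $c<h$, it lies in a row. Thus at least $h-1$ vertices of each row are missed.

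(iii) Take $h-1$ disjoint cliques of the same large order $N\equiv-1\pmod h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:upper}
For every integer $w\ge a_{k-1}$, we have $C(H)\le\max\{S_w,\ r_0+h-1\}$. For stars with $h\ge3$, the same holds with $(h-1)(h-2)$ in place of $r_0$.
\end{lemma}

\begin{proof}
Let $C$ be the maximum in question, and let $G$ be a large graph satisfying~\eqref{eq:ore}. Let $m$ be the least integer with $n-hm\le C$, and put $\nu=m-1$. Then $n-hm\ge r_0$. Define $f$ and $\pi$ as in Theorem~\ref{thm:exact}, using the present $w$. The right-hand side of~\eqref{eq:exact} increases with $w$. So by Theorem~\ref{thm:exact} or Proposition~\ref{prop:star}, it suffices to verify~\eqref{eq:exact} for this $w$.

Suppose that it fails, and let $D=f-w+2$. Then some nonadjacent pair has $\bd(x)+\bd(y)\ge2D+\pi$. By~\eqref{eq:ore}, $h(D+\pi/2)\le\omega n$. The definition of $f$ gives
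\[
n\le\sigma m+(k-1)f+k-2=\sigma\nu+(k-1)D+b_w .
\]
Together these yield $\sigma(D-\omega\nu)+\pi h/2\le\omega b_w$. As $h\ge2\sigma$, we get $D+\pi-\omega\nu\le\omega b_w/\sigma$. The integers $D+\pi$ and $w$ are not both even, so $D+\pi-\omega\nu\le J_w$. Hence
\[
n-h\nu\le(k-1)(D-\omega\nu)+b_w\le S_w\le C,
\]
contrary to the choice of $m$.
\end{proof}

It remains to compare the two terms of the maximum.

\begin{lemma}\label{lem:num}
\begin{enumerate}[{\rm(i)}]
\item If $H\ne K_k$, then $r_0+h-1\le h(h-k+1)/\sigma$. If $H=K_k$, then $r_0=k-1$.
\item If $k\ge3$ and $w=\lfloor\omega\rfloor\ge3$, then $r_0+h-1\le S_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The statement on $K_k$ is immediate. If $k=2$, then $r_0+h-1=\lfloor h/\sigma\rfloor(h-1)$. Let $k\ge3$. If $H$ is a bottle-graph with $\omega\ge2$, then $h-k+1\ge(\omega+\sigma-1)+(k-2)$. Hence
\[
\frac{h(h-k+1)}\sigma=\frac{h-\sigma}{\sigma}(h-k+1)+h-k+1\ge r_0+(k-2)+h-k+1 .
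\]
If $H$ is not a bottle-graph, then $1\le g\le h-k\sigma$ and $k+q-2\le(k-1)q\le h/\sigma$. Hence
\[
r_0+h-1\le\frac h\sigma(h-k\sigma-1)+2h\le\frac h\sigma(h-k+1).
\]

(ii) Write $b=b_w$. Taking $\nu=0$ in the definition shows that $\omega b/\sigma-J_w$ is less than $1$ for odd $w$ and less than $2$ for even $w$. So
\begin{equation}\label{eq:J}
J_w>\omega b/\sigma-(w-2).
\end{equation}
If $H$ is a bottle-graph, then $b=h-k\ge2\omega+\sigma-3$. So the integer $J_w$ exceeds $\omega(\omega+\sigma-1)/\sigma$, and $S_w\ge h-k+(k-1)(\kappa+1)=r_0+h-1$.

Suppose that $H$ is not a bottle-graph. Put $u=h-\sigma\le(k-1)(w+1)-1$ and $j=w-\sigma\ge0$, and note that $q=\lfloor w/\sigma\rfloor$. By $g\le h-k\sigma$ and~\eqref{eq:J},
\[
r_0+h-1\le(k+q-2)\bigl(u-(k-1)\sigma-1\bigr)+2(u+\sigma-1),\qquad S_w>\frac{ub}\sigma+k+\sigma-2 .
\]
Since $r_0$ and $S_w$ are integers, it suffices to prove that $uT\le E$, where
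\[
T=k+q-\frac b\sigma=\frac{q\sigma+1-(k-1)(j-1)}{\sigma},\qquad E=(k+q-2)\bigl((k-1)\sigma+1\bigr)+k-\sigma+1 .
\]
As $E>0$, we may assume $T>0$. If $q=1$, then $E=k(k-2)\sigma+2k$. There are four cases.
\begin{itemize}
\item Let $\sigma=1$. Then $T=3-(k-2)(w-2)$ and $E=k(k+w-1)\ge u$. So we are done unless $k=w=3$, in which case $uT\le14<15=E$.
\item Let $j=0$. Then $q=1$, $\sigma\ge3$, $T=1+k/\sigma$ and $u\le(k-1)\sigma+k-2$. So
\[
E-uT\ge(k^2-3k+1)\sigma-k^2+2k+2-\frac{k(k-2)}3\ge\frac{5k^2-19k+15}{3}>0 .
\]
\item Let $\sigma\ge2$, $j\ge1$ and $q=1$. Then $\sigma T\le\sigma+2-j$, so
\[
uT\le\frac{(k-1)(\sigma+j+1)(\sigma+2-j)}\sigma\le\frac{(k-1)(\sigma+2)(\sigma+1)}{\sigma}\le(k-1)(\sigma+4).
\]
Moreover, $E-(k-1)(\sigma+4)=(k^2-3k+1)\sigma-2k+4\ge2(k-1)(k-3)\ge0$.
\item Let $\sigma\ge2$ and $q\ge2$. Then $j\ge\sigma$, and $q\sigma\le\sigma+j$ gives $\sigma T\le\sigma+3-j$. So
\[
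uT\le\frac{(k-1)(\sigma+j+1)(\sigma+3-j)}\sigma\le\frac{3(k-1)(2\sigma+1)}\sigma\le\frac{15(k-1)}2\le2k^2-1\le E.\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=K_k$, and let $G$ satisfy~\eqref{eq:ore}. Delete fewer than $k$ vertices so that the remaining number $n'$ is divisible by $k$. In the remaining graph, nonadjacent vertices satisfy $\bd(x)+\bd(y)\le\lfloor2n/k\rfloor\le2n'/k+1$. So $C(K_k)\le k-1$ by Theorem~\ref{thm:KK}, which gives both bounds in (i).

Now let $H\ne K_k$, and apply Lemma~\ref{lem:upper} with $w=\lfloor\omega\rfloor$. We have $b_w\le h-k$, so $S_w\le h(h-k)/\sigma$ by~\eqref{eq:S}. With Lemma~\ref{lem:num}(i), this gives $C(H)\le h(h-k+1)/\sigma$. This is at most $(h-1)^2$ unless $H$ is a star. For stars, Lemma~\ref{lem:upper} gives $C(H)\le\max\{h(h-2),(h-1)^2\}=(h-1)^2$.

The upper bound in (ii) follows from Lemma~\ref{lem:num}(ii) if $k\ge3$, and from $r_0+h-1=\lfloor h/\sigma\rfloor(h-1)$ if $k=2$ and $\sigma\ge2$. If $a_1,\dots,a_{k-1}$ are as equal as possible, then $a_{k-1}=\lfloor\omega\rfloor$. So all claims of equality follow from Proposition~\ref{prop:lower}.
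\end{proof}

\section{Concluding remarks}

For a complete multipartite graph $H$ and $w=a_{k-1}$, we have shown that
\[
S_w\le C(H)\le\max\{S_w,\ r_0+h-1\}.
\]
This determines $C(H)$ in some cases beyond Theorem~\ref{thm:main}(ii). For a bottle-graph with $k\ge3$, the two bounds agree whenever $\kappa<J_\omega$. When $\omega=2$, this holds if $\sigma=1$ and $k\ge4$, and if $\sigma=2$ and $k\ge5$. Stars are covered by Theorem~\ref{thm:main}(i), and $C(K_k)=k-1$. So $C(H)$ is determined for every bottle-graph except $K_{2,2}$, $K_{2,2,1}$, $K_{2,2,2}$ and $K_{2,2,2,2}$.

We have not found the optimal bound for all parameters with $\omega<3$. The formula in Theorem~\ref{thm:main}(ii) does not extend to all of them, since $S_1=0$ for cliques. We also leave open the value of $C(H)$ for a general individual graph $H$.

Finally, Theorem~\ref{thm:exact} needs some lower bound on $m$. For $H=K_{2,2}$ and $m=1$, there are $H$-free graphs with minimum degree of order $\sqrt n$. It would be interesting to know how small $m$ can be before the threshold~\eqref{eq:exact} changes.

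\end{document}
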